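\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Tor{{\rm Tor}}
\def\HH{\widehat H}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Nil ideals and growth in algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over an uncountable field of characteristic zero, a connected graded algebra of finite global dimension has the same rate of exponential growth as its quotient by any graded nil ideal, or by its Jacobson radical. Over every field of characteristic zero, no homogeneous minimal generator of such an algebra is nilpotent. Thus the Kurosh problem has a positive solution for these algebras. No noetherian, coherence or Gr\"obner basis assumption is made.

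We also show that Hilbert series of quadratic potential algebras can be non-rational, and that infinitely many of them can occur for a fixed number of generators. This answers two questions of Iyudu and Shkarin.
\end{abstract}

\section{Introduction}

The ground field $\K$ has characteristic zero. A {\it connected graded algebra} is an associative algebra $A=\bigoplus_{n\geq0}A_n$ with $A_0=\K$ and all $A_n$ finite dimensional. We write $A_+$ for its augmentation ideal and
$$
H_A(t)=\sum_{n\geq0}(\dim A_n)t^n,\qquad \gamma(A)=\limsup_{n\to\infty}(\dim A_n)^{1/n}
$$
for its {\it Hilbert series} and {\it growth rate}. Power series are compared coefficientwise. The global dimension of $A$ is the supremum of those $j$ for which $\Tor^A_j(\K,\K)\neq0$.

Algebras of finite global dimension include the exact potential algebras of Iyudu and Shkarin \cite{IS}, all graded Calabi--Yau and Artin--Schelter regular algebras \cite{AS}, and the duals of finite dimensional Koszul algebras \cite{PP}. Their Hilbert series can be read off from a resolution of $\K$. It is much less clear what the resolution says about the multiplication, once the algebra is not noetherian. A count of dimensions, such as the Golod--Shafarevich inequality or its version for potentials in \cite{IS}, can prove exponential growth. However, Golod's algebras \cite{Go} grow exponentially and are nil. There are also infinite dimensional nil algebras of polynomial growth \cite{LS}, and a finitely presented one over $\F_2$ was obtained in the recent preprint \cite{OA}.

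Our main result is that in finite global dimension a nil ideal can never account for exponential growth. Call a graded ideal $I\subseteq A_+$ {\it uniformly nil} if for each $n$ there is $m$ such that $y^m=0$ for all $y\in I_n$. Every locally nilpotent graded ideal has this property. If $\K$ is uncountable, so does every graded ideal whose homogeneous elements are nilpotent, because $I_n$ is not a countable union of proper Zariski closed subsets.

\begin{theorem}\label{main}
Let $A$ be a connected graded algebra of global dimension $d<\infty$ and let $I$ be a uniformly nil ideal of $A$. Then
\begin{equation}\label{ineq}
H_A\leq\exp\Bigl(\sum_{s=1}^{d+1}\frac{(H_{A/I}-1)^s}{s}\Bigr).
\end{equation}
In particular, $\gamma(A)=\gamma(A/I)$.
\end{theorem}

A single nilpotent generator is already incompatible with finite global dimension.

\begin{theorem}\label{gen}
Let $A$ be a connected graded algebra, and let $x\in A_N\setminus A_+^2$, where $N\geq1$, satisfy $x^m=0$. Then for every $j\geq1$ the space $\Tor_j^A(\K,\K)$ is non-zero in some degree not exceeding $(m-1)Nj$.
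\end{theorem}

The algebra $\K[x]/(x^2)$ shows that this bound can be attained for all $j$.

\begin{corollary}\label{cor}
Let $A\neq\K$ be a connected graded algebra of finite global dimension, with Jacobson radical $J(A)$.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $A$ is not algebraic, and $A_+$ is neither nil nor equal to $J(A)$. If $A$ is generated by $A_1$, then all its nilpotent elements lie in $A_+^2$.
\item[\rm(b)] If $\K$ is uncountable, then $\gamma(A)=\gamma(A/J(A))$.
\item[\rm(c)] Suppose that $\K$ is uncountable and that the trivial module has a finite resolution by finitely generated free modules. Then either the growth of $A$ is polynomially bounded, or the dimensions of the simple $A$-modules have no finite bound.
\end{itemize}
\end{corollary}

\begin{remark}
There are two classical results in this direction. Lenzing \cite{Le} proved that in a noetherian ring of finite global dimension every nilpotent element is a sum of commutators. He takes traces on finite resolutions of the right ideals generated by the powers of the element. In our setting these resolutions may have infinite rank, and the traces are then undefined. Anick \cite{An} proved that a finitely generated monomial algebra of finite global dimension either has polynomial growth or contains a free subalgebra on two generators. The question whether this alternative extends beyond monomial algebras goes back to his paper. Part~(c) is a weaker alternative, valid for arbitrary homogeneous relations. We do not produce a free subalgebra.
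\end{remark}

Without exactness, potential algebras are far from rigid. For a word $u$ of length three, let $u^{\circlearrowleft}$ be the sum of its three cyclic shifts, and extend this linearly. For a cubic potential $F=W^{\circlearrowleft}$, the algebra $A_F$ has the relations $\delta_zF$, one for each generator $z$. Here $\delta_z$ deletes an initial $z$ and kills the words starting with other letters. The last section of \cite{IS} asks whether the Hilbert series of a graded potential algebra is always rational, and whether only finitely many series occur when the degree and the number of generators are fixed. Positive answers were expected there. Both answers are negative.

\begin{theorem}\label{pot}
For every quadratic algebra $B$ with $q$ generators and $r$ relations there is a cubic potential $F$ in $2q+r+6$ variables such that $B$ embeds in $A_F$ and
$$
H_{A_F}^{-1}=H_B^{-1}-(q+r+6)t+(2q+6)t^2-t^3.
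$$
Some cubic potentials give non-rational Hilbert series, and cubic potentials in $17$ variables give infinitely many Hilbert series.
\end{theorem}

For the first two theorems we write words of degree $pN$ around a circle and rotate by $N$, where $p$ is a large prime. As in Smith theory, Tate homology of this action sees only periodic words. Nilpotent periodic words survive only if the circle is cut in many places, and finite global dimension excludes homology with many cuts. Applying Tate homology of cyclic tensor powers to algebras in characteristic zero is an idea from Kaledin's work on Hodge-to-de Rham degeneration \cite{Ka}; see \cite{CY} for a recent related argument about smooth proper categories. The model of $\K[x]/(x^m)$ by a simplex modulo its faces with a long gap is used by Hesselholt and Madsen \cite{HM}. The link between cyclic homology and the logarithm of the Hilbert series is due to Igusa \cite{Ig}. None of the theorems in these papers is needed below.

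Section~2 collects background, and Section~3 introduces the circular complex. Theorems~\ref{gen}, \ref{main} and~\ref{pot} are proved in Sections~4, 5 and~6 respectively. Section~7 contains comments and questions.

\section{General background}

\subsection{Degrees of Tor}

For a connected graded algebra $A$ over any field $\F$, let $\tau_j(A)$ be the least degree in which $\Tor^A_j(\F,\F)$ is non-zero, or $\infty$ if there is none.

\begin{lemma}\label{super}
We have $\tau_{i+j}\geq\tau_i+\tau_j$. Hence $\tau_i\geq\lfloor i/j\rfloor\tau_j$ for $i\geq j\geq1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the $i$-th syzygy in the minimal free resolution of $\F$. It vanishes in degrees below $\tau_i$, and $\Tor_{i+j}(\F,\F)=\Tor_j(\Omega,\F)$. The filtration of $\Omega$ by the submodules $\Omega_{\geq a}$ has as factors sums of copies of $\F$ placed in degrees $a\geq\tau_i$. In a given degree only finitely many factors contribute, and the inequality follows.
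\end{proof}

\subsection{Integral models}

Let $R$ be a connected graded algebra over a commutative ring $\Lambda$, with free components of finite rank. The degree $e$ part $B_e(R)$ of its bar complex has in homological degree $i$ the sum of all $R_{e_1}\otimes\dots\otimes R_{e_i}$ with $e_k\geq1$ and $\sum e_k=e$. Its differential is the alternating sum of multiplications of neighbouring factors. Over a field it computes the degree $e$ part of $\Tor$.

\begin{lemma}\label{model}
Fix $w\geq1$ and a homogeneous basis, containing $1$, of the algebra $T=A/A_{>w}$. For all but finitely many primes $p$ there is a noetherian local subring $\Lambda\subset\K$, with residue field $\F$ of characteristic $p$, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(M1)] $\Lambda/p\Lambda$ has finite length $\lambda\geq1$;
\item[\rm(M2)] the $\Lambda$-span $R$ of the basis is a subring of $T$;
\item[\rm(M3)] for $e\leq w$, the differentials of $B_e(R)$ have free cokernels, and they have the same ranks over $\F$ as over $\K$.
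\end{itemize}
\end{lemma}

\begin{proof}
For each of the finitely many non-zero differentials of $B_e(T)$ with $e\leq w$, choose a non-zero minor of maximal size. Let $O\subset\K$ be the ring generated by the structure constants of $T$ and the inverses of these minors. A finitely generated domain of characteristic zero contains the inverses of only finitely many primes. For any other $p$, let $\Lambda$ be the localization of $O$ at a prime ideal minimal over $pO$. Then (M1) and (M2) hold. A matrix over $\Lambda$ of rank $k$ with an invertible $k\times k$ minor is equivalent to ${\rm diag}(1,\dots,1,0,\dots,0)$, which gives (M3).
\end{proof}

We call $R$ a {\it $w$-model of $A$ at $p$}. By (M3), the Tor spaces of $A$ and of $R\otimes\F$ have the same dimensions in degrees up to $w$. We make no assumption about them in higher degrees.

\subsection{Tate homology}

Let $G=\langle\sigma\rangle$ be cyclic of odd prime order $p$, and let $M$ be a bounded complex of $\Lambda G$-modules. Form the double complex with $M$ in each column, indexed by $\Z$, and with horizontal maps alternately $1-\sigma$ and $1+\sigma+\dots+\sigma^{p-1}$. Its total homology is $2$-periodic. We denote it by $\HH(M)=\HH_0(M)\oplus\HH_1(M)$. We need the following standard facts; see \cite[Chapter~VI]{Br} for modules.

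\begin{itemize}\itemsep=-2pt
\item[(T1)] Short exact sequences give long exact sequences, and quasi-isomorphisms induce isomorphisms.
\item[(T2)] $\HH$ vanishes on induced modules $\Lambda G\otimes V$, and so on bounded complexes of them. The trivial module $\Lambda$, placed in degree $i$, has $\HH=\Lambda/p\Lambda$. With a suitable indexing, this lies in the parity of $i$.
\item[(T3)] A map of modules of the form $\sum_{k=0}^{p-1}\sigma^k\theta\sigma^{-k}$, with $\theta$ being $\Lambda$-linear, induces zero on $\HH$, since it factors through an induced module.
\end{itemize}

\section{General results on the circular complex}

A non-empty subset $S\subseteq\Z/n$ cuts a circle of length $n$ into arcs. Let $\ell(s)$ be the length of the arc starting at $s\in S$; it equals $n$ if $S=\{s\}$. Put
$$
R(S)=\bigotimes_{s\in S}R_{\ell(s)}.
$$
For $s\in S$ and $|S|\geq2$, the {\it merge} $\mu_s:R(S)\to R(S\setminus\{s\})$ multiplies the factor of the arc ending at $s$ by the factor of the arc starting at $s$. Merges commute, by associativity. Regard $S$ as an oriented simplex. The {\it circular complex} $Z_n(R)$ has the terms $R(S)$ in homological degree $|S|-1$, and its differential is $\sum_s\pm\mu_s$, with the signs of the simplicial boundary. Rotations act on it, moving both the tensor factors and the orientations.

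Given a homogeneous basis of $R$, the tensor products of basis elements form a basis of $R(S)$. We call them {\it words}, and call their factors {\it letters}. Let $h=H_R-1$ be the series of ranks of $R_+$. An arc of length $\ell$ can cover the segment $[0,1]$ in $\ell$ ways. So the words in $Z_n(R)$ with $|S|=s$ are counted by the coefficient of $t^n$ in $th'h^{s-1}$. Taking the alternating sum gives
\begin{equation}\label{euler}
\sum_{n\geq1}\chi(Z_n(R))\,t^n=\frac{th'}{1+h}=t(\log H_R)'.
\end{equation}

\subsection{The block filtration}

Split $\{0,\dots,n-1\}$ into intervals, called {\it blocks}. If a block $\beta$ meets $S$, let $f_\beta$ and $l_\beta$ be the first and last points of $S$ in $\beta$. The arcs between $f_\beta$ and $l_\beta$ are {\it inner}. All remaining arcs are {\it outer}. Filter $Z_n(R)$ by $\sum(l_\beta-f_\beta+1)$, where the sum is over the blocks meeting $S$. Removing a first or last point lowers this number. The other merges are those of the bar differential on the inner arcs of a block. Thus the associated graded complex is a direct sum, over the choices of first and last points, of shifts of complexes
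\begin{equation}\label{graded}
P\otimes\bigotimes_\beta B_{l_\beta-f_\beta}(R),
\end{equation}
where $P$ is the tensor product of the factors on the outer arcs.

\begin{lemma}\label{van}
Let $R$ be a model and $c\geq1$. If $\tau_c(R\otimes\F)\geq n$, then $H_i(Z_n(R))=0$ for all $i\geq c$.
\end{lemma}

\begin{proof}
Use a single block. There is then no shift in (\ref{graded}), and $l_\beta-f_\beta<n$. Hence $H_i(Z_n(R\otimes\F))=0$ for $i\geq c$. A bounded complex of finite free $\Lambda$-modules is homotopy equivalent to one whose differentials vanish over $\F$. For $Z_n(R)$ the latter complex is therefore zero in degrees $i\geq c$.
\end{proof}

\subsection{Rotation by a period}

From now on $n=pN$ with $p$ an odd prime, and $\sigma$ is the rotation by $N$. Call $S$ {\it periodic} if $\sigma S=S$, and then write $\overline S$ for its image in $\Z/N$. The group $G$ permutes the non-periodic subsets freely, so their terms add up to induced modules. For periodic $S$, the rotation preserves the orientation, since $p$-cycles are even. It permutes the words of $R(S)$. The fixed words are exactly the $p$-fold repetitions of the words of $R(\overline S)$, and $|S|=p|\overline S|$ has the same parity as $|\overline S|$.

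Let $R$ be a model at $p$. By (T1) and (T2), each fixed word contributes $\pm\lambda$ to the difference of the lengths of $\HH_0$ and $\HH_1$, and free orbits contribute nothing. This difference is therefore $\lambda\chi(Z_N(R))$, and
\begin{equation}\label{lower}
{\rm length}\,\HH(Z_{pN}(R))\geq\lambda\,|\chi(Z_N(R))|.
\end{equation}

\begin{lemma}\label{null}
Suppose that $\tau_j(A)>jg$ for some integers $j,g\geq1$. Let $R$ be a $jg$-model of $A$ at a prime $p>jg(jg+1)$. Let $Y\subseteq Z_{pN}(R)$ be a $G$-stable subcomplex involving only sets $S$ all of whose arcs have length at most $g$. Then the map $\HH(Y)\to\HH(Z_{pN}(R))$ is zero.
\end{lemma}

\begin{proof}
Put $Z=Z_n(R)$ and $c=\lceil n/g\rceil-1$. Every $S$ involved in $Y$ has at least $c+1$ points, so $Y_i=0$ for $i<c$. By (M3), $\tau_j(R\otimes\F)\geq jg+1$. Since $n>jg(jg+1)$, Lemma~\ref{super} gives
$$
\tau_c(R\otimes\F)\geq\Bigl(\frac n{jg}-1\Bigr)(jg+1)\geq n.
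$$
By Lemma~\ref{van}, $Z$ maps quasi-isomorphically onto its truncation
$$
Z_{c-1}/\partial Z_c\to Z_{c-2}\to\dots\to Z_0.
$$
The composite map from $Y$ to this truncation is zero. Now apply (T1).
\end{proof}

\section{Nilpotent generators}

Let $x$ be as in Theorem~\ref{gen}. Choose a basis of $A_N$ consisting of $x$ and a basis of a hyperplane containing $A_N\cap A_+^2$. Let $R$ be a $w$-model at $p$, with $w\geq N$, for a basis extending this one.

\begin{lemma}\label{detect}
There is a $G$-stable subcomplex $Y\subseteq Z_{pN}(R)$, involving only arcs of length at most $(m-1)N$, for which the map $\HH(Y)\to\HH(Z_{pN}(R))$ is non-zero.
\end{lemma}

\begin{proof}
Let $D$ be the simplicial chain complex over $\Lambda$ of the simplex with vertex set $S_0=\{0,N,\dots,(p-1)N\}$. The formula
$$
\alpha(S)=\bigotimes_{s\in S}x^{\ell(s)/N}\qquad(\varnothing\neq S\subseteq S_0)
$$
defines an equivariant chain map $\alpha:D\to Z_{pN}(R)$. Let $Y$ be its image. Since $x^m=0$, it involves only arcs of length at most $(m-1)N$.

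Let $\xi:R_N\to\Lambda$ be the coefficient of $x$. Let $\pi$ be the map from $Z_{pN}(R)$ to the trivial module $\Lambda$, placed in degree $p-1$, which equals $\xi^{\otimes p}$ on $R(S_0)$ and vanishes on all other $R(S)$. It is equivariant. It is a chain map, because $\xi$ kills products of two elements of positive degree.

The composite $\pi\alpha$ is the projection of $D$ onto its top face. Its kernel is spanned by the proper faces, which $G$ permutes freely. By (T1) and (T2), $\pi\alpha$ induces an isomorphism $\HH(D)\to\Lambda/p\Lambda\neq0$. This isomorphism factors through the map in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{gen}}

Put $g=(m-1)N$. If $\tau_j(A)>jg$, then Lemmas~\ref{null} and~\ref{detect} contradict each other for a $jg$-model at a large prime. Hence $\tau_j(A)\leq jg$.\qed

\section{Nil ideals}

Let $A$, $d$ and $I$ be as in Theorem~\ref{main}. We may assume $d\geq1$. Fix $N\geq1$, choose $m$ with $y^m=0$ for all $y\in I_N$, and put
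$$
g=(N+1)mN,\qquad w=(d+1)g.
$$
Choose a homogeneous basis of $T=A/A_{>w}$ containing a basis of the image of $I$, which we also denote by $I$. Let $R$ be a corresponding $w$-model at a prime $p>w(w+1)$, and let $\overline R=R/(R\cap I)$. Write
$$
Z=Z_{pN}(R),\qquad\overline Z=Z_{pN}(\overline R),\qquad M=\ker(Z\to\overline Z).
$$
Each term $M(S)$ is spanned by the words having a letter in $I$.

We shall show that the map $\HH(Z)\to\HH(\overline Z)$ is injective and that its image is small. For injectivity, we first move all the Tate homology of $M$ into a subcomplex generated by almost periodic tensors. The number of exceptions to periodicity must be independent of $p$.

\subsection{Almost periodic tensors}

Let $S$ be periodic. For a word $u\in R(S)$, a class $a\in\overline S$ and a letter $b$, let $\nu_{a,b}(u)$ be the number of points $s\in S$ in the class $a$ at which $u$ has the letter $b$. These numbers are invariant under $\sigma$. The word $u$ is fixed precisely when they all lie in $\{0,p\}$.

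Order the pairs $(a,b)$ in some way, and define a linear map $\theta:R(S)\to R(S)$ as follows. It kills the fixed words. For any other word $u$, take the first pair $(a,b)$ with $0<\nu_{a,b}(u)<p$, and represent $a$ by a point in $\{0,\dots,N-1\}$. Put $\theta(u)=\nu_{a,b}(u)^{-1}u$ if $u$ has the letter $b$ at this point, and $\theta(u)=0$ otherwise. The denominator is a unit of $\Lambda$. Exactly $\nu_{a,b}(u)$ rotations of $u$ have $b$ at the chosen point, so
\begin{equation}\label{norm}
\sum_{k=0}^{p-1}\sigma^k\theta\sigma^{-k}(u)=u\quad\text{for every non-fixed word }u.
\end{equation}

A {\it system} is a family of $\Lambda$-submodules $Y(S)\subseteq M(S)$, indexed by all non-empty $S$, which is stable under $\sigma$ and under all merges. A system defines a $G$-stable subcomplex of $M$. Let $Y^0$ be the system generated by the fixed words in $M$. Let $Y^{i+1}$ be the system generated by $Y^i$ and by $\theta(Y^i(S))$ for all periodic $S$.

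\begin{lemma}\label{onto}
The map $\HH(Y^N)\to\HH(M)$ is surjective.
\end{lemma}

\begin{proof}
Put $Q^i=M/Y^i$. For periodic $S$, the map $\theta$ induces a linear map $Q^i(S)\to Q^{i+1}(S)$. The fixed words vanish in both quotients. By (\ref{norm}) and (T3), the projection $Q^i(S)\to Q^{i+1}(S)$ is zero on $\HH$.

Let $\Phi_sQ^i$ be the subcomplex of terms with $|S|\leq ps$. Then $\Phi_0Q^i=0$ and $\Phi_NQ^i=Q^i$. In $\Phi_sQ^i/\Phi_{s-1}Q^i$, periodic sets occur only in the top degree. The other terms form a subcomplex of induced modules. Hence the map $Q^i\to Q^{i+1}$ is zero on $\HH(\Phi_s/\Phi_{s-1})$. By the long exact sequence, it sends classes coming from $\Phi_sQ^i$ to classes coming from $\Phi_{s-1}Q^{i+1}$.

After $N$ steps we see that $\HH(Q^0)\to\HH(Q^N)$ is zero. So $\HH(M)\to\HH(M/Y^N)$ is zero as well, which is the assertion.
\end{proof}

\begin{lemma}\label{short}
If $S$ has an arc of length at least $g$, then $Y^N(S)=0$.
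\end{lemma}

\begin{proof}
We work over $\K$, regarding $R(S)$ as a subset of $T(S)$. For periodic $S$, call a pure tensor $\bigotimes_{s\in S}x_s\in T(S)$ {\it $k$-regular} if there are elements $y_a\in T_{\ell(a)}$ for $a\in\overline S$, at least one of which lies in $I$, such that $x_s=y_{s\bmod N}$ with at most $k$ exceptions. Let $C_k(S)$ be the $\K$-span of the $k$-regular tensors.

This space is stable under $\sigma$. If $S\subseteq S'$ are both periodic, then merging from $S'$ to $S$ sends $k$-regular tensors to $k$-regular tensors. Indeed, $I$ is an ideal, and each exceptional factor affects only one arc of $S$.

We claim that $\theta(C_k(S))\subseteq C_{k+1}(S)$. Given non-zero scalars $z_{a,b}$, multiply the letter $b$ by $z_{a,b}$ on each arc starting in the class $a$. This preserves $I$, and so it preserves $k$-regular tensors. It multiplies a word $u$ by $\prod z_{a,b}^{\nu_{a,b}(u)}$. Since $\K$ is infinite, $C_k(S)$ is the direct sum of its weight spaces for this torus action. On a weight space all the numbers $\nu_{a,b}$ are constant. There $\theta$ is a scalar multiple of a projection acting on a single tensor factor. Such a projection creates at most one new exception, which proves the claim.

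The fixed words of $M$ are $0$-regular. By induction, $Y^i$ is generated as a system by elements of the spaces $C_i(S')$ with $S'$ periodic, and $Y^i(S')\subseteq C_i(S')$ for every periodic $S'$.

It remains to merge an $N$-regular tensor from a periodic $S'\supseteq S$ down to $S$. The long arc of $S$ starts at a point of $S'$. It contains $N+1$ consecutive stretches of length $mN$, all with endpoints in $S'$. One of these stretches has no exceptional factor. The product along it is $y^m$, where $y\in I_N$ is the product of the $y_a$ over one period. Thus the merged tensor is zero.
\end{proof}

\begin{lemma}\label{inj}
The map $\HH(Z)\to\HH(\overline Z)$ is injective.
\end{lemma}

\begin{proof}
We have $\tau_{d+1}(A)=\infty$. By Lemma~\ref{short} and Lemma~\ref{null} with $j=d+1$, the map $\HH(Y^N)\to\HH(Z)$ is zero. By Lemma~\ref{onto}, so is $\HH(M)\to\HH(Z)$. Now use the long exact sequence.
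\end{proof}

\subsection{The size of the image}

Let $c_N$ be the number of words in $Z_N(\overline R)$ with $|S|\leq d+1$. Since $w\geq N$, it is the coefficient of $t^N$ in $\sum_{s=1}^{d+1}th'h^{s-1}$, where now $h=H_{A/I}-1$.

\begin{lemma}\label{upper}
The image of $\HH(Z)\to\HH(\overline Z)$ has length at most $\lambda c_N$.
\end{lemma}

\begin{proof}
For $e<N$, define a subcomplex $B'_e\subseteq B_e(R)$. It contains all of the homological degrees below $d$ and nothing above $d$. In degree $d$ it is a complement to the boundaries, which exists by (M3). By (M3) and the vanishing of $\Tor^A_i(\K,\K)$ for $i>d$, the quotient is a bounded exact complex of free modules. So the inclusion is a homotopy equivalence.

Split the circle into the $p$ blocks $\{kN,\dots,kN+N-1\}$. Define $L\subseteq Z$ by requiring the tensor on the inner arcs of each block $\beta$ to lie in $B'_{l_\beta-f_\beta}$, with no condition on the outer arcs. This submodule is stable under $\sigma$. It is also stable under merges. Indeed, a merge at a point of $\beta$ leaves the inner arcs of the other blocks unchanged, and leaves fewer than $d$ inner arcs in $\beta$.

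The block filtration on $L$ has the associated graded terms (\ref{graded}), with $B'_e$ in place of $B_e(R)$. Hence $L\to Z$ is a quasi-isomorphism, and $\HH(L)\cong\HH(Z)$.

The image of $L$ in $\overline Z$ lies in the subcomplex $\overline L$ spanned by the terms having at most $d+1$ points in each block. This subcomplex has exactly $c_N$ fixed words, so $\HH(\overline L)$ has length at most $\lambda c_N$ by (T1) and (T2). Our map factors through $\HH(\overline L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By (\ref{lower}) and Lemmas~\ref{inj} and~\ref{upper}, $|\chi(Z_N(A))|\leq c_N$. This inequality involves neither $p$ nor the model, and it holds for every $N\geq1$. Divide it by $N$ and use (\ref{euler}). We find that each coefficient of $\log H_A$ is bounded in absolute value by the corresponding coefficient of $\sum_{s=1}^{d+1}h^s/s$. Exponentiating gives (\ref{ineq}).

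The right side of (\ref{ineq}) converges in the open disc of convergence of $H_{A/I}$. Hence $\gamma(A)\leq\gamma(A/I)$. The opposite inequality is clear.\qed

\subsection{Proof of Corollary~\ref{cor}}

Let $y$ be homogeneous of positive degree. If $y$ is algebraic, or if $1-y$ is invertible, then comparing homogeneous components shows that $y$ is nilpotent. By Theorem~\ref{gen}, a non-zero element of least degree in $A_+$ is not nilpotent. This gives the first assertion of (a). For the second, note that the lowest homogeneous component of a nilpotent element is nilpotent, and apply Theorem~\ref{gen} with $N=1$.

By a theorem of Bergman, the Jacobson radical of a $\Z$-graded ring is a graded ideal \cite[\S2.5]{Ro}. So $J(A)$ is uniformly nil when $\K$ is uncountable, and (b) follows from Theorem~\ref{main}.

In (c), suppose that all simple modules have dimension at most $k$. Then $A/J(A)$ satisfies the identities of $k\times k$ matrices. Finitely generated PI algebras have polynomially bounded growth \cite[Chapter~10]{KL}, so $\gamma(A)\leq1$ by (b). The finite resolution shows that $H_A$ is rational. A rational series with no poles in the open unit disc has polynomially bounded coefficients.\qed

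\section{Hilbert series of potential algebras}

Let $B$ have generators $x_1,\dots,x_q$ and quadratic relations $\rho_1,\dots,\rho_r$. Adjoin variables $y_1,\dots,y_r$, $w_1,\dots,w_q$ and $b,c,f,g,h,k$, and put
$$
F=\Bigl(\sum_iy_i\rho_i+\sum_j(x_jcw_j+bw_j^2)+bcf+cgf+bg^2+chk+bkh\Bigr)^{\circlearrowleft}.
$$
We use a left-to-right degree-lexicographical order in which $c>b>h$ are the three largest letters. We have $\delta_{y_i}F=\rho_i$. The other relations, with their leading monomials written first, are
\begin{equation}\label{rel}
\begin{array}{ll}
\delta_{x_j}F=cw_j+(\text{terms in the }x\text{'s and }y\text{'s}),\quad&\delta_{w_j}F=bw_j+w_jb+x_jc,\\
\delta_fF=cg+bc,&\delta_gF=bg+gb+fc,\\
\delta_hF=bk+kc,&\delta_kF=ch+hb,\\
\delta_bF=cf+g^2+kh+\sum_jw_j^2,&\delta_cF=hk+fb+gf+\sum_jw_jx_j.
\end{array}
\end{equation}

\begin{lemma}\label{gb}
The relations {\rm(\ref{rel})}, together with the reduced Gr\"obner basis of $B$, form a Gr\"obner basis of the ideal of relations of $A_F$.
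\end{lemma}

\begin{proof}
The leading monomials in (\ref{rel}) contain no $x_j$, so they do not overlap those of $B$. Among themselves they have exactly one overlap, $chk$. We resolve it as in \cite{IS}, using the identity $\sum_z[z,\delta_zF]=0$. This identity expresses $c\,\delta_cF-(\delta_kF)k$ through the remaining products $z\,\delta_zF$ and $(\delta_zF)z$. Their leading monomials are $cw_jx_j$, $cgf$, $cfb$, and words not starting with $c$. All of these are smaller than $chk$, and the diamond lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{pot}}

Let $E$ be the monomial algebra on $w_1,\dots,w_q,b,c,f,g,h,k$ whose relations are the $2q+6$ leading monomials in (\ref{rel}). They have one overlap, so
$$
H_E^{-1}=1-(q+6)t+(2q+6)t^2-t^3.
$$
By Lemma~\ref{gb}, $B$ embeds in $A_F$, and $A_F$ has the same normal words as the free product of $B$, $\K\langle y_1,\dots,y_r\rangle$ and $E$. Hence $H_{A_F}^{-1}=H_B^{-1}+(1-rt)+H_E^{-1}-2$, which is the stated formula.

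Shearer \cite{Sh} constructed a quadratic algebra with non-rational Hilbert series. Taking it for $B$ makes $H_{A_F}$ non-rational.

Finally, for $\alpha\in\K$ let $B_\alpha$ have generators $x,y,u,v$ and relations
$$
xy-2yx,\qquad xv-yv,\qquad ux-\alpha uy.
$$
Take $x>y$. The overlaps $uy^ixy$ produce the relations $uy^ix-2^{-i}\alpha uy^{i+1}$ for all $i\geq0$. The overlaps $uy^ixv$ produce $(2^{-i}\alpha-1)uy^{i+1}v$. There are no further overlaps. So for $\alpha=2^e$, with $e\geq0$, the series of $B_\alpha$ first differs from that of $B_0$ in degree $e+3$, where $uy^{e+1}v$ is an extra normal word. These series are therefore pairwise distinct. Here $q=4$ and $r=3$, which gives $17$ variables.\qed

\section{Concluding remarks}

\begin{remark}
Theorems~\ref{main} and~\ref{gen} apply to every exact potential algebra and every Artin--Schelter regular algebra. In particular, no non-zero linear form in such an algebra is nilpotent. Theorem~\ref{pot} with $B=\K[x]/(x^2)$ shows that this can fail for potential algebras in general. We do not prove that regular algebras of polynomial growth are domains.
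\end{remark}

\begin{remark}
Suppose that the ground field has odd characteristic $p$, that $A$ has global dimension $d$, and that $x\in A_N\setminus A_+^2$ satisfies $x^m=0$. The proof of Lemma~\ref{detect} works over the ground field itself, and $H_i(Z_{pN}(A))=0$ for $i>d$. The truncation argument of Lemma~\ref{null} then gives $p\leq(m-1)(d+1)$. Thus the method says nothing when the nil index is large compared with $p$.
\end{remark}

\begin{question}
In positive characteristic, can a connected graded algebra $A\neq\K$ with $A_+$ nil have finite global dimension?
\end{question}

\begin{question}
In Corollary~{\rm\ref{cor}(c)}, does exponential growth force a free subalgebra of $A/J(A)$ on two generators?
\end{question}

\end{document}
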